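# Global Consistency Conditions for Branes at Orbifold Singularities

Claude

*Autonomous unpublished manuscript*

We find the global consistency conditions for type I five-branes at any isolated singularity $\mathbb R^4/\Gamma$, supersymmetric or not, with or without vector structure. Solutions of the tadpole conditions, together with their discrete theta angles, are in one-to-one correspondence with pairs consisting of a flat $Spin(32)/\mathbb Z_2$ connection at infinity and an instanton number. The tadpole conditions also cancel all Dai-Freed gauge anomalies, including mixed anomalies with continuous or discrete flavor backgrounds. This requires the backgrounds to obey two further conditions, which we show to be necessary and sufficient.

## 1. Introduction

Tadpole conditions are equations for traces of Chan-Paton matrices, and anomaly polynomials are built from curvatures. Type I string theory has structure which neither of these sees. Its gauge group is $Spin(32)/\mathbb Z_2$ rather than the $O(32)$ of the Chan-Paton factors, and its anomalies include global phases. Our aim is to extend the relation between tadpoles and space-time consistency to this finer structure.

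For example, consider five-branes at $\mathbb C^2/\mathbb Z_2$. The holonomy at infinity is an element of $Spin(32)/\mathbb Z_2$ which squares to one, and there are eight conjugacy classes of such elements. Up to equivalence, the tadpole conditions allow only six nine-brane Chan-Paton matrices. Either two holonomies have no brane realization, or they are encoded in other data.

In [1], following [2,3], it was shown that the tadpoles which survive at infinite volume reproduce the six dimensional anomaly polynomial for branes at $\mathbb C^2/\mathbb Z_M$. This was extended in [4] to all $\Gamma\subset SU(2)$ with possible vector structure, in agreement with F theory [5]. Non-abelian cases without vector structure were studied in [6], and tadpoles were compared with local anomalies in many other orientifolds in [7,8]. The supersymmetric five-brane theories are now usually labeled by homomorphisms $\Gamma\to Spin(32)/\mathbb Z_2$ [9,10], and their anomaly polynomials are known in full [10]. The label used in practice, however, is the list of nine-brane multiplicities. As the example shows, this does not determine the homomorphism.

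Less is known about global anomalies. They were related to torsion tadpoles in [11], and their cancellation on smooth ten dimensional backgrounds was explained using KO theory in [12,13]. In six dimensions, pure gauge anomalies of simply connected groups are controlled by integrality of the Green-Schwarz couplings [14,15]. This integrality was studied in backgrounds twisted by the center in [16]. The recent treatment of inflow on orbifolds in [17] is perturbative.

We prove two results, for every finite $\Gamma\subset Spin(4)$ acting freely on $S^3$. To our knowledge, both are new already for $\Gamma\subset SU(2)$.

**(A)** *Solutions of the tadpole conditions, with a choice of theta angle for each $Sp$ factor and taken up to isomorphism, are in bijection with pairs $(\rho,k)$. Here $\rho$ is a conjugacy class of homomorphisms $\Gamma\to Spin(32)/\mathbb Z_2$. The five-brane number $k$ is any real number equal, mod 1, to the Chern-Simons invariant of $\rho$ relative to the cross-cap. Negative five-brane multiplicities are allowed in this statement. For each $\rho$, all multiplicities are positive once $k$ is large.*

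**(B)** *When the tadpoles cancel, the total anomaly of the fermions and tensors on any closed spin seven-manifold is independent of the gauge fields, provided the background is admissible. This means that the net flavor bundle of each $Sp$ factor has a half-spin structure and that of each $SU$ factor has trivial determinant. If either condition fails, for $Sp(v\geq1)$ or $SU(v\geq 3)$ respectively, there is a gauge anomaly which no choice of Green-Schwarz classes removes.*

In the next section we write the tadpoles, the tensor charge lattice and the local anomaly in a form valid for all $\Gamma$. In sect. 3 we prove (A) and give examples with and without vector structure. In sect. 4 we define the global anomaly and compute its variation, and in sect. 5 we prove (B). Sect. 6 discusses the interpretation and the limits of the results.

## 2. Tadpoles and local anomalies

### 2.1. The gauge theories

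Let $L=S^3/\Gamma$ be the space at infinity, and let $S_\pm$ be the two doublets of $Spin(4)$. We write
$$S=S_++S_-,\qquad C=S_+-S_- .$$
The orbifold is supersymmetric when $\Gamma$ acts trivially on $S_+$. Multiplication by $C$ is then the extended Cartan matrix.

The Chan-Paton matrices represent a central extension $\widetilde\Gamma$ of $\Gamma$ by $\{1,z\}$, with $z$ acting as $-1$. We call such representations twisted. The split extension is the case with possible vector structure.

The nine-branes give a real twisted representation $W$, and the five-branes give a quaternionic one, $V$. Dimensions and traces are always taken over $\mathbb C$. One five-brane with its images has $\dim V=2|\Gamma|$, so the five-brane number is
$$k=\frac{\dim V}{2|\Gamma|}.\tag{2.1}$$

The nodes $\mu$ of the quiver are the twisted irreducible representations $R_\mu$, with conjugate pairs identified. The multiplicity spaces $V_\mu$ and $W_\mu$ are of the following types.

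| $R_\mu$ | Chan-Paton group of $V_\mu$ | gauge group $G_\mu$ | $W_\mu$ |
|---|---|---|---|
| real, $\mu\in\mathcal R$ | $Sp(v_\mu)$ | $Sp(v_\mu)$ | real |
| complex, $\mu\in\mathcal C$ | $U(v_\mu)$ | $SU(v_\mu)$ | complex |
| pseudo-real, $\mu\in\mathcal P$ | $O(v_\mu)$ | $Spin(v_\mu)$ | quaternionic |

We take the dynamical gauge group to be the simply connected group $\prod G_\mu$, with $G_\mu$ trivial for $O(1)$ and $O(2)$. The rest of the Chan-Paton group will be coupled to background fields.

Projecting the spectrum of [18], the chiral fermions form the quaternionic virtual representation
$$f=\big[\,S_+\otimes{\rm Sym}^2V-S_-\otimes\wedge^2V-V\otimes W\,\big]^\Gamma .\tag{2.2}$$
We define $E=W-C\otimes V$, and call its multiplicity space $E_\mu$ the net flavor space of node $\mu$.

### 2.2. The tadpoles

The cross-cap $\Omega h$ is a source in the sector twisted by $h^2$. Its strength is $32\cos\frac{\phi_1}2\cos\frac{\phi_2}2=8\,{\rm tr}_Sh$, where $\phi_i$ are the rotation angles of $h$ [19,7]. We therefore define a twisted class function $d$ by
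$${\rm tr}_d\,g=\sum_{h\in\Gamma,\ \tilde h^2=g}{\rm tr}_Sh\;-\sum_{h\in\Gamma,\ \tilde h^2=zg}{\rm tr}_Sh ,$$
where $\tilde h$ is either lift of $h$.

Let $\langle\cdot\rangle$ denote the multiplicity of the trivial representation, and let $\psi^2={\rm Sym}^2-\wedge^2$. An equivalent definition is
$$\langle d\,a\rangle=\langle S\,\psi^2a\rangle\quad\text{for all twisted }a.\tag{2.3}$$
The description of orientifold charge in terms of $\psi^2$ goes back to [12,20]. The tadpole conditions which apply at infinite volume are
$$W-C\otimes V=8d .\tag{2.4}$$

The only element of order two which can act freely is $-1$ on $\mathbb R^4$, and it has ${\rm tr}_S=0$. Thus $\dim d=4$, and (2.4) includes $\dim W=32$.

By (2.3), the multiplicities $d_\mu$ are integers and are invariant under conjugation. They are even for $\mu\in\mathcal R\cup\mathcal P$, because $\psi^2R_\mu$ is then real while $S$ is quaternionic. In the cases treated in [1,4], $8d_\mu$ is the quantity called $D_\mu$ there.

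### 2.3. The tensors

Fractional D1 branes are labeled by the lattice $\Lambda$ of real twisted virtual representations. It has a basis $a_\mu=R_\mu,\ R_\mu+\bar R_\mu,\ 2R_\mu$ for $\mu\in\mathcal R,\mathcal C,\mathcal P$. The quaternionic twisted virtual representations form the dual lattice $\Lambda^*$ under
$$(a,s)=\tfrac12\langle a\,s\rangle .$$
Multiplication by $C$ maps each lattice to the other, and $d$ lies in both. The Dirac pairing of strings is $(a,Ca')$.

As in [21,22], we use the K theory sequence of the pair $(B^4,S^3)$. The equivariant Thom isomorphism [23] identifies the twisted part of $KO_{\widetilde\Gamma}(B^4,S^3)$ with $\Lambda^*$. It sends $V$ to the class of Clifford multiplication $S_+\otimes V\to S_-\otimes V$, whose restriction to the origin is $CV$. Since $\Gamma$ acts freely on $S^3$, we get exact sequences
$$\mathbb Z_2^{\mathcal P}\xrightarrow{\,C\,}\mathbb Z_2^{\mathcal R}\to KO^{-1}(L)\to\Lambda^*\xrightarrow{\,C\,}\Lambda\to KO(L),\tag{2.5}$$
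$$\Lambda\xrightarrow{\,C\,}\Lambda^*\to KSp(L).\tag{2.6}$$
The K groups of $L$ are those of twisted bundles. The first two terms of (2.5) are the component groups of the five-brane and nine-brane Chan-Paton groups at large rank.

Two twisted quaternionic bundles of equal rank on $L$ are isomorphic, because the bundle of isomorphisms has the 2-connected fiber $Sp(n)$. So (2.6) gives
$$C\Lambda=\{s\in\Lambda^*:\dim s=0\}.$$
The character of $C$ vanishes only at the identity of $\Gamma$. Its kernel is therefore spanned by the twisted regular representation $N\in\Lambda$, which obeys $(N,s)=\frac12\dim s$.

The group $H_2(\Gamma)$ is a quotient of $H_2(L)=0$, so there is a one dimensional twisted representation. Adding its conjugate gives an element $s_0\in\Lambda^*$ with $(N,s_0)=1$, which we fix from now on. It follows that $N$ is primitive, and that $C$ identifies
$$\bar\Lambda=\Lambda/\mathbb ZN$$
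with its dual $N^\perp=C\Lambda$. Thus $\bar\Lambda$, the charge lattice of the twisted sector tensors, is unimodular. Moreover $d$ is characteristic:
$$(a,Ca)-(a,d)=\langle S_+\wedge^2a-S_-{\rm Sym}^2a\rangle\in2\mathbb Z,\tag{2.7}$$
because the representation in brackets is quaternionic.

In the supersymmetric case $\bar\Lambda$ is definite, and with vector structure it is the lattice familiar from [5]. In general it can be indefinite.

### 2.4. The anomaly polynomial

Now let $V$ and $W$ be bundles over space-time. In the supersymmetric case we also let $S_+$ be an $SU(2)_R$ bundle; otherwise we set $c_2(R)=0$. We write $\lambda=p_1/2$ for the tangent bundle. Chern characters take values in representations, so that ${\rm ch}\,E=\sum{\rm ch}(E_\mu)R_\mu$, summed over all twisted irreducibles.

Change $V$ to $V+x$, with ${\rm ch}_0x={\rm ch}_1x=0$, and put $u={\rm ch}_2x$. From (2.2),
$$\Delta f=\big[S_+{\rm Sym}^2x-S_-\wedge^2x-xE\big]^\Gamma=\big[\tfrac12Cx^2+\tfrac12S\,\psi^2x-xE\big]^\Gamma .\tag{2.8}$$
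The anomaly polynomial is $I_8=\frac12[\hat A\,{\rm ch}f]_8$, with $\hat A=1-\lambda/12+\cdots$. The operation $\psi^2$ multiplies ${\rm ch}_j$ by $2^j$ and also acts on the representations. Using (2.3),
$$\begin{aligned}2\Delta I_8={}&\tfrac12\langle Cu^2\rangle+\langle d\,(8\,{\rm ch}_4x-\tfrac16\lambda u)\rangle-2c_2(R)\langle\psi^2u\rangle\\&-\langle{\rm ch}_0E\,({\rm ch}_4x-\tfrac1{12}\lambda u)\rangle-\langle{\rm ch}_1E\,{\rm ch}_3x\rangle-\langle{\rm ch}_2E\,u\rangle .\end{aligned}$$
In the third term, $\psi^2$ acts only on the representations.

Define $\epsilon\in\Lambda^*$ by $(a,\epsilon)=\langle\psi^2a\rangle$, and set
$$Y={\rm ch}_2E+c_2(R)\,\epsilon,\qquad P=\tfrac12(u,Cu)+\tfrac12\lambda\,(u,d)-(u,Y).\tag{2.9}$$
Then
$$\Delta I_8=P-\tfrac12\big\langle({\rm ch}_0E-8d)({\rm ch}_4x-\tfrac1{12}\lambda u)\big\rangle-\tfrac12\langle{\rm ch}_1E\,{\rm ch}_3x\rangle .\tag{2.10}$$
The irreducible anomaly is proportional to the tadpole, as in [1,4], and $P$ is the part which the tensors must cancel. For $\Gamma\subset SU(2)$, the forms $Y-\frac12\lambda d$ are the known Green-Schwarz couplings [24,10].

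## 3. Holonomy at infinity

### 3.1. General aspects

An $Sp(v)$ gauge theory in six dimensions has a $\mathbb Z_2$ theta angle, associated with $\pi_5(Sp(v))$. It is shifted by a reflection of the half-hypermultiplet flavors, including one induced by the parity of a neighboring orthogonal group [25,26]. The invariant datum is therefore an orientation $\theta_\mu$ of $E_\mu$, for each $\mu\in\mathcal R$.

A solution in the sense of (A) is a set $(\widetilde\Gamma,V,W,\theta)$ obeying (2.4), where $V\in\Lambda^*$ may be virtual. Two solutions are isomorphic if they are related by an isomorphism of extensions of $\Gamma$, together with isomorphisms of $V$ and $W$ which preserve $\theta$. Isomorphisms of virtual objects are understood stably. The automorphisms of $\widetilde\Gamma$ multiply the Chan-Paton matrices by a sign character of $\Gamma$.

We next describe $Spin(32)/\mathbb Z_2$ bundles in terms of vector bundles, as in [27]. Let $\omega=e_1\cdots e_{4m}\in Spin(4m)$, which is a central lift of $-1$. For $m=8$, the quotient by $\{1,\omega\}$ is the type I gauge group.

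The transition functions of a twisted real bundle close on triple overlaps up to a given sign cocycle $(-1)^b$. A *half-spin structure* on such a bundle of rank $4m$ is an orientation together with lifts to $Spin(4m)$ which close up to $\omega^b$. These structures add under direct sums.

A twisted quaternionic bundle, viewed as a real one, has a canonical half-spin structure. Indeed, $Sp(m)\to SO(4m)$ lifts uniquely to $Spin(4m)$, and the lift sends $-1$ to $\omega$ in the complex orientation. In particular $4B=\mathbb H\otimes B$ has a canonical structure for every twisted real $B$. By a half-spin structure on a virtual bundle $A-B$ we mean one on $A\oplus3B$.

The cross-cap charge $8d$ is thus a flat virtual bundle on $L$ with a canonical half-spin structure. Its multiplicity spaces $\mathbb R^8\otimes d_\mu$ at real nodes also have canonical orientations. Automorphisms of $d$ preserve both.

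For a stable isomorphism $\varphi:W\to8d$ over $L$, define
$$k(\varphi)=\int_{L\times[0,1]}\tfrac12\,{\rm ch}_2 ,\tag{3.1}$$
using a connection which interpolates between the two flat ones. We orient the cylinder so that five-branes count positively.

When $W$ comes from a homomorphism $\rho$, we take $\varphi$ to preserve the half-spin structures and define $cs(\rho)=k(\varphi)$ mod 1. This is the Chern-Simons invariant in (A). We will see that such a $\varphi$ exists and that $cs(\rho)$ does not depend on it.

### 3.2. The K theory calculation

Fix $\widetilde\Gamma$ and $W$. Let $\mathcal B$ be the set of homotopy classes of stable isomorphisms $W\to8d$ over $L$. We identify both sides of (A) with $\mathcal B$.

*From branes to $\mathcal B$.* Suppose $(V,\theta)$ is a solution. The homotopy classes of stable isomorphisms of representations $E\cong8d$ are permuted simply transitively by $\mathbb Z_2^{\mathcal R}$. Exactly one of them takes $\theta$ to the canonical orientations. Composing it with Clifford multiplication on $S^3$ gives
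$$\varphi:\ W\oplus S_-V\ \cong\ 8d\oplus S_+V\ \longrightarrow\ 8d\oplus S_-V ,\tag{3.2}$$
which is an element of $\mathcal B$.

Any $\varphi\in\mathcal B$ has a difference class in $KO_{\widetilde\Gamma}(B^4,S^3)$, and so determines an element $V\in\Lambda^*$. Restricting to the origin gives $CV=W-8d$, so $V$ solves (2.4). For (3.2), the difference class is the Thom class of the original $V$.

If $\mathcal B$ is not empty, $KO^{-1}(L)$ acts on it simply transitively. By (2.5), the elements with a given $V$ form one orbit of $\mathbb Z_2^{\mathcal R}$, with stabilizer $C\mathbb Z_2^{\mathcal P}$. This stabilizer consists precisely of the changes of $\theta$ induced by automorphisms of $V$. Since (3.2) commutes with the action of $\mathbb Z_2^{\mathcal R}$, it gives a bijection
$$\{(V,\theta)\}/\text{isomorphisms of }V\ \longleftrightarrow\ \mathcal B .\tag{3.3}$$

The Thom class of $V$ has $\int_{B^4}{\rm ch}_2=\dim V$. Dividing by $2|\Gamma|$ shows that (3.1) equals the five-brane number (2.1).

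*From $\mathcal B$ to holonomies.* Each $\varphi$ pulls the canonical half-spin structure of $8d$ back to a structure $\sigma$ on $W$. Conversely, fix any $\sigma$, and stabilize $W$ and $8d$ to true bundles of large rank $n$. The isomorphisms of half-spin bundles are the sections of an ordinary fiber bundle over $L$, with fiber $Spin(n)$.

This fiber is 2-connected and has $\pi_3=\mathbb Z$. Sections therefore exist, and $H^3(L;\mathbb Z)=\mathbb Z$ permutes their homotopy classes simply transitively. The generator is a gauge transformation of unit winding number supported in a ball, and it changes (3.1) by one. Hence $cs$ is well defined, and $\varphi\mapsto(\sigma,k(\varphi))$ is a bijection
$$\mathcal B\ \longleftrightarrow\ \{(\sigma,k):\ k\equiv cs \ {\rm mod}\ 1\},\tag{3.4}$$
with $\sigma$ taken up to isomorphism.

*Dividing by isomorphisms.* The map $Spin(32)/\mathbb Z_2\to SO(32)/\{\pm1\}$ is a covering. So $(\widetilde\Gamma,W,\sigma)$ defines a flat $Spin(32)/\mathbb Z_2$ bundle on $L$, that is, a conjugacy class $\rho$. Conversely, pulling back the extension $Spin(32)\to Spin(32)/\mathbb Z_2$ by $\rho$ recovers $\widetilde\Gamma$, and the vector representation recovers $W$ and $\sigma$. These operations are inverse on isomorphism classes.

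The bijections (3.3) and (3.4) commute with isomorphisms of $(\widetilde\Gamma,W)$. The only choice involved is an identification of $d$, and this affects neither the canonical orientations nor the canonical half-spin structure. Passing to isomorphism classes gives the bijection in (A).

Finally, for fixed $W$, two solutions $V$ differ by a multiple of $N$. Raising $k$ by one adds $2N$, which contains every $R_\mu$. All multiplicities are therefore positive at large $k$. This completes the proof of (A).

In particular, *the tadpole equations for $V$ have a solution if and only if the nine-brane Chan-Paton matrices lift to $Spin(32)/\mathbb Z_2$.*

### 3.3. Case with possible vector structure

For the supersymmetric $\mathbb Z_2$ orbifold, let $W$ have multiplicities $(m_0,m_1)$. The gauge group is $Sp(v_0)\times Sp(v_1)$, and (2.4) gives
$$m_1=32-m_0=16-4(v_0-v_1).$$
Up to exchange of the nodes, $m_1=0,4,8,12$ or $16$. When $m_1>0$, flavor reflections remove both theta angles. When $m_1=0$, the angle $\theta_1$ remains. Its two values correspond to trivial holonomy and to holonomy in the center of $Spin(32)/\mathbb Z_2$. We find six classes in all.

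More generally, take $W$ trivial, so that $\rho$ takes values in the center. By (A), each of the standard quivers with $SO(32)$ flavor symmetry and all nodes occupied comes in exactly $|{\rm Hom}(\Gamma,\mathbb Z_2)|$ versions:

| singularity | $A_{2n},\ E_6,\ E_8$ | $A_{2n-1},\ D_{2n+1},\ E_7$ | $D_{2n}$ |
|---|---|---|---|
| number of versions | 1 | 2 | 4 |

As a check, the $D_4$ quiver has four $Sp$ nodes and so sixteen choices of $\theta$. The parity of the central $O(v)$ reverses all four angles, and that of $O(32)$ reverses one. This leaves four classes.

### 3.4. Case without vector structure

When $\widetilde\Gamma$ does not split, every real twisted representation has even dimension, since otherwise its determinant would split the extension. Then $N$ lies in $\Lambda^*$, and $V\to V+N$ preserves (2.4) while adding half a five-brane.

By (A), this shifts $cs(\rho)$ by $\frac12$ and so changes the holonomy. In every family without vector structure, consecutive members thus have different holonomies at infinity, although they have the same $W$.

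For $\mathbb Z_2$, the gauge group is $SU(v)$, with sixteen fundamentals and two antisymmetric tensors, and $k=v/2$. Even and odd $v$ supply the two remaining classes.

The total of eight can be checked in the maximal torus of $Spin(32)/\mathbb Z_2$. Its $2^{16}$ elements of order at most two fall into Weyl orbits of sizes
$$1,\quad1,\quad240,\quad3640,\quad16016,\quad12870,\quad2^{14},\quad2^{14}.$$
The last two orbits have shift vectors $(\frac14,\dots,\frac14)$ and $(\frac14,\dots,\frac14,-\frac34)$.

## 4. Global anomalies: space-time analysis

### 4.1. Backgrounds and Green-Schwarz classes

From now on we assume (2.4). A configuration on a manifold $X$ consists of bundles $V_\mu$ and $W_\mu$ with connections, all twisted by one sign cocycle $b$ on $X$. In the supersymmetric case it also includes an $SU(2)_R$ bundle. We thus allow discrete holonomies, as well as backgrounds without vector structure along the branes.

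The configuration is *admissible* if it comes with

1. a half-spin structure on $E_\mu$ for each $\mu\in\mathcal R$;
2. a trivialization of $\det E_\mu$, as a line bundle with connection, for each $\mu\in\mathcal C$.

Both conditions make sense because $E_\mu$ has rank $8d_\mu$. The second says that the $U(1)$ fields which become massive [3,27] are set to zero. We denote the structure group of admissible configurations by $\mathcal H$. It is a compact Lie group.

We first show that $Y$ is integral. Its components are $(a_\mu,Y)=y_\mu+(a_\mu,\epsilon)\,c_2(R)$, where $y_\mu=\frac12{\rm ch}_2E_\mu$ for $\mu\in\mathcal R$ and $y_\mu={\rm ch}_2E_\mu$ otherwise.

Write $E_\mu=A-B$ with $A$ and $B$ of large rank. At a real node, we add three copies of the negative part to both, so that each has a half-spin structure. For $\mu\in\mathcal R,\mathcal C,\mathcal P$, the pair $(A,B)$ has structure group $\mathcal E/\mathbb Z_2$, where
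$$\mathcal E=Spin(A)\times Spin(B),\qquad\{\det g_A=\det g_B\}\subset U(A)\times U(B),\qquad Sp(A)\times Sp(B).\tag{4.1}$$
The $\mathbb Z_2$ is generated by $(\omega,\omega)$ in the first case and by $(-1,-1)$ in the others. All three groups are connected.

For a compact connected group, $H^4$ of the classifying space is the group of Weyl invariant, integer valued quadratic forms on the cocharacter lattice [28]. A cocharacter has weights $p_i$ on $A$ and $q_j$ on $B$, which are all integers or all half-integers. At self-conjugate nodes we keep one weight from each $\pm$ pair. Then
$$y_\mu=\tfrac12\Big(\sum p_i^2-\sum q_j^2\Big)\quad(\mu\in\mathcal R,\mathcal C),\qquad y_\mu=\sum p_i^2-\sum q_j^2\quad(\mu\in\mathcal P).$$

For integer weights these are integers, since $\sum p_i-\sum q_j$ is even for $\mathcal R$ and zero for $\mathcal C$. For half-integer weights we use $\frac12p^2\equiv\frac18$ mod 1. This gives $y_\mu\equiv d_\mu/2$ for $\mathcal R$ and $y_\mu\equiv d_\mu$ otherwise, and these are integers by sect. 2.2.

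The tadpole conditions thus make $Y$ a class in $H^4(B\mathcal H;\Lambda^*)$. We use the same symbols for integral characteristic classes and for their canonical refinements to differential characters [29].

Now split off the direction of the bulk D1 brane:
$$\bar Y=Y-(N,Y)\,s_0,\qquad\bar d=d-2s_0,\qquad X_4=(N,Y)-\lambda .\tag{4.2}$$
Both $\bar Y$ and $\bar d$ take values in $C\Lambda\cong\bar\Lambda$, where the product is $Ca\cdot s=(a,s)$. The class $\bar Y$ is the source for the dynamical tensors.

The untwisted two-form is a background field [30]. Its field strength $H$ trivializes the differential character $X_4$, so that
$$dH=X_4=\tfrac12\,p_1(W)-\lambda+\big(|\Gamma|\,k+(N,\epsilon)\big)\,c_2(R).\tag{4.3}$$

### 4.2. The anomaly and its variation

The anomaly is a phase $e^{2\pi i\alpha}$ assigned to a closed spin seven-manifold $X$ with an admissible configuration and a choice of $H$. Up to terms which do not involve the gauge fields,
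$$\alpha=\tfrac12\,\xi(f)-\int_Z\tfrac12\big(\bar Y\cdot\bar Y-\lambda\,\bar d\cdot\bar Y\big)+\int_XH\wedge({\rm ch}_2V,s_0)\quad{\rm mod}\ 1.\tag{4.4}$$

The first term is the fermion anomaly [31]. Here $\xi=\frac12(\eta+\dim\ker)$ is the invariant of the Dirac operator. We choose orientations so that the index theorem reads $\frac12\xi(f)=\int I_8$ mod 1 whenever the configuration bounds.

The second term is the anomaly of chiral tensors with a unimodular lattice [14,32]. In it, $Z$ is a spin eight-manifold bounding $X$, over which the differential characters extend. The bundles themselves need not extend. Such a $Z$ exists for any finite set of degree four characters, because $\Omega_7^{Spin}(K(\mathbb Z,4))=0$ [33] and cross terms between factors begin in degree eight.

This term does not depend on $Z$. On a closed spin eight-manifold $\lambda$ reduces to the Wu class, and $\bar d$ is characteristic by (2.7), so the integral there is an integer.

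The third term is the Green-Schwarz coupling of the untwisted two-form.

Gauge anomalies are absent when $\alpha$ depends only on the background. It is enough to change the gauge field at one node $\mu$ at a time. Two configurations which differ only in the $G_\mu$ gauge field, possibly on different gauge bundles, together form a connection for $G_\mu\rtimes\mathcal H$. An element $(g,h)$ acts as $h$ on the first configuration and as $gh$ on the second. The second is again admissible, since $G_\mu$ is simply connected and has no characters. In the notation of sect. 2.4,
$$x=(V'_\mu-V_\mu)\otimes R_\mu ,$$
with the conjugate added at a complex node.

The space $BG_\mu$ is 3-connected. By the Serre spectral sequence, $H^4(B(G_\mu\rtimes\mathcal H),B\mathcal H;\mathbb Z)$ is therefore the $\mathcal H$-invariant part of $H^4(BG_\mu;\mathbb Z)$, and it is torsion free.

This has two consequences. First, $u$ is $a_\mu$ times an integral class, namely the one which restricts to the instanton number on $BG_\mu$. Second, the identity $\Delta Y=-Cu$, which is clear for forms, holds for differential characters. In particular $X_4$ does not change, so $H$ can be held fixed.

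By (4.2), the integrand in the second term of (4.4) changes by
$$\tfrac12(u,Cu)-(u,\bar Y)+\tfrac12\lambda\,(u,\bar d)=P+X_4\,(u,s_0).$$
The third term changes by $\int_XH\wedge(u,s_0)$, which equals $\int_ZX_4\,(u,s_0)$ mod 1. Hence
$$\Delta\alpha=\tfrac12\,\xi(\Delta f)-\int_ZP\quad{\rm mod}\ 1.\tag{4.5}$$
Both $H$ and $s_0$ have dropped out. By (2.8) and (2.9), the only bundles which remain are $V'_\mu-V_\mu$, $E_\mu$, the $SU(2)_R$ bundle and the tangent bundle.

## 5. The bordism analysis

### 5.1. Case of admissible backgrounds

We now show that (4.5) vanishes. The group $\mathcal H$ may be disconnected and complicated, so we first replace it by a connected group.

Add a large odd number of copies of $V_\mu$ to both $V_\mu$ and $V'_\mu$. This does not change $x$, and at a pseudo-real node it makes both bundles oriented. The data in (4.5) then form a connection for $\mathcal G\rtimes K$, where
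$$\mathcal G=Sp(n),\ SU(n),\ Spin(n),\qquad K=\frac{\mathcal G_0\times\mathcal E}{\mathbb Z_2}\times SU(2)_R,\qquad\mathcal G_0=Sp(n),\ U(n),\ SO(n)$$
for $\mu\in\mathcal R,\mathcal C,\mathcal P$. Here $n$ is large, $\mathcal E$ is as in (4.1), and the $\mathbb Z_2$ acts as $-1$ in $\mathcal G_0$. The group $K$ is connected.

For any such connection, $E_\mu$ has rank $8d_\mu$ and vanishing first Chern form. So (2.10) gives $\Delta I_8=P$. By the index theorem, (4.5) is then a homomorphism from $\Omega_7^{Spin}(B(\mathcal G\rtimes K))$ to $\mathbb R/\mathbb Z$. It vanishes on bundles which reduce to $K$, since these have $x=0$. As $BK$ is a retract, it suffices to prove
$$\Omega_7^{Spin}\big(B(\mathcal G\rtimes K),\,BK\big)=0.\tag{5.1}$$

The space $B(\mathcal G\rtimes K)$ fibers over $BK$, with fiber $B\mathcal G$ and a section. The relative groups are computed by a spectral sequence with
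$$E^2_{p,q}=H_p\big(BK;\widetilde\Omega^{Spin}_q(B\mathcal G)\big).$$
The coefficients vanish for $q<4$, and the next ones are as follows [34].

| $\mathcal G$ | $q=4$ | $q=5$ | $q=6$ | $q=7$ |
|---|---|---|---|---|
| $Sp(n)$ | $\mathbb Z$ | $\mathbb Z_2$ | $\mathbb Z_2$ | 0 |
| $SU(n)$ | $\mathbb Z$ | 0 | $\mathbb Z$ | 0 |
| $Spin(n)$ | $\mathbb Z$ | 0 | 0 | 0 |

The two $\mathbb Z_2$ groups are detected by the mod 2 index in the fundamental representation.

Since $K$ is connected, $BK$ is simply connected and $E^2_{1,6}=0$. The Hurewicz map $\pi_3(BK)\to H_3(BK;\mathbb Z)$ is then onto. But $\pi_3(BK)=\pi_2(K)=0$, so $E^2_{3,4}=0$. The only term left in total degree seven is $E^2_{2,5}$. It vanishes for $SU(n)$ and $Spin(n)$, which proves (5.1) for those nodes.

For $Sp(n)$ we have $\pi_1(K)=\mathbb Z_2$, and so $E^2_{2,5}=\mathbb Z_2$. This is a possible anomaly in backgrounds without vector structure. We show that the differential $E^2_{2,5}\to E^2_{0,6}$ removes it.

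By naturality we can restrict to the two-sphere generating $\pi_2(BK)$. There the differential is given by the action of the clutching loop on the fiber. In $Sp(n)$ this loop lifts to a path $\gamma(t)$ from $1$ to $-1$.

Let $U$ be the $Sp(n)$ bundle on $S^5$ with odd mod 2 index, and let $g$ be its clutching function. The differential sends $U$ to the bundle on $S^1\times S^5$ with clutching function $\gamma(t)g\gamma(t)^{-1}$, where the circle has the bounding spin structure. The path $\gamma$ identifies this bundle with $\ell\otimes U$, where $\ell$ is the Möbius line bundle.

Tensoring with $\ell$ makes the fermions periodic on the circle. The six dimensional mod 2 index therefore equals the five dimensional one, which is odd. The differential is non-zero, and (5.1) follows. This proves the first half of (B).

### 5.2. Case of non-admissible backgrounds

Suppose that a configuration on a connected manifold $M$ cannot be made admissible at a node $\mu$, with $v_\mu\ge1$ for $\mu\in\mathcal R$ or $v_\mu\geq3$ for $\mu\in\mathcal C$. Since $Y$ need no longer be integral, we allow it to be replaced by any differential character built from the bundles.

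We exhibit a seven-manifold on which (4.5) is non-zero. It is the product of a sphere with a manifold of dimension at most three which maps to $M$. The first configuration is pulled back from the second factor, so $X_4$ is topologically trivial and $H$ exists. There are three possibilities.

*The determinant is non-trivial.* Let $\mu\in\mathcal C$, and choose a loop on which $\det E_\mu$ has holonomy $e^{2\pi i\beta}\neq1$. Take $X=S^6\times S^1$, with the bounding spin structure. Choose the first gauge field so that $V_\mu=\mathbb C^v\otimes\mathcal L$, for a line bundle $\mathcal L$ on the circle. Let $V'_\mu=U\otimes\mathcal L$, where $U$ is the $SU(v)$ bundle on $S^6$ with $\int{\rm ch}_3=1$.

All the data in (4.5) extend over $S^6\times B^2$. There $P$ vanishes for dimensional reasons, and the last term of (2.10) gives $\Delta\alpha=\pm\beta$.

*The flavor bundle is not orientable.* Let $\mu\in\mathcal R$, and choose a loop on which $w_1(E_\mu)\ne0$. Take $X=S^6\times S^1$, with $V_\mu$ trivial and $V'_\mu$ the bundle on $S^6$ with odd mod 2 index. Any degree four character pulled back from the circle vanishes.

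If $E_\mu$ were trivial, sect. 5.1 would give $\Delta\alpha=0$. Our $E_\mu$ can be deformed to differ from the trivial bundle by $\ell-1$. This exchanges periodic and antiperiodic conditions for one half-hypermultiplet, and so shifts $\frac12\xi$ by $\frac12$. Thus $\Delta\alpha=\frac12$.

*The flavor bundle is orientable but not half-spin.* The obstruction lies in $H^2(M;\mathbb Z_2)$. Reversing the orientation sends $\omega$ to $-\omega$, and so shifts the obstruction by $b$. Since neither orientation works, the obstruction is neither $0$ nor $b$. There is then a closed connected surface $\Sigma\to M$, possibly non-orientable, on which $b$ vanishes and the obstruction does not. On this surface the obstruction is $w_2(E_\mu)$.

Let $T$ be the unit circle bundle in $\det(T\Sigma)\oplus\mathbb R$. It is an orientable three-manifold containing $\Sigma$ as a section. Let $\ell$ now be the real line bundle dual to that section. Take $X=S^4\times T$, with $V_\mu$ trivial and $V'_\mu$ a unit instanton on $S^4$.

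The instanton has one zero mode, so $E_\mu$ enters the first term of (4.5) as $\mp\frac12\xi_T(E_\mu)$. It enters the second term through a product of differential characters, which does not depend on the spin structure. For trivial $E_\mu$, sect. 5.1 gives $\Delta\alpha=0$ for every spin structure. Shifting the spin structure of $T$ by $\ell$ therefore changes $\Delta\alpha$, up to sign, by
$$\tfrac12\,\xi_T\big((E_\mu-{\rm rank}\,E_\mu)\otimes(\ell-1)\big)=\tfrac12\int_Tw_2(E_\mu)\,w_1(\ell)=\tfrac12 .\tag{5.2}$$

To verify the first equality, note that both sides are characters of $\widetilde\Omega_3^{Spin}(BSO\wedge B\mathbb Z_2)$. By the Hurewicz theorem this group is $\mathbb Z_2$. It is generated by $S^2\times S^1$, carrying the two-plane bundle of Euler number one and the Möbius bundle. The two-plane bundle has one zero mode of each chirality on $S^2$, so both sides equal $\frac12$ on the generator.

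By (5.2), $\Delta\alpha\ne0$ for at least one spin structure. This completes the proof of (B).

## 6. Interpretation of the discrete data

The conditions we have found compare the net flavor bundle $E$ with the cross-cap charge $8d$, one degree at a time. In degree zero the comparison is the world-sheet tadpole condition. In degrees one and two it is admissibility. In degree four a mismatch is allowed, and it is the source for the tensors. The theta angles are the choices made in satisfying the condition in degree one.

Far from the singularity the five-branes are invisible, and the same data identify the nine-brane bundle with $8d$. Because the cross-cap charge is divisible by eight, it carries a canonical $Spin(32)/\mathbb Z_2$ structure, which the nine-branes inherit. We expect the resulting $\rho$ to be the holonomy felt by a spinor state carried around $L$, up to a fixed convention for the origin of the theta angles. We have not derived this dynamical statement, and (A) does not rely on it.

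Result (A) classifies brane configurations and does not exclude dualities between the resulting quantum theories. Result (B) concerns the simply connected gauge group on spin manifolds, with the backgrounds described in sect. 4.1. The value of $\alpha$ which remains is an 't Hooft anomaly, which we have not evaluated. For $\Gamma\not\subset SU(2)$, both results concern charges and anomalies, and imply nothing about the stability of the orbifold.
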